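\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\PSL}{\mathrm{PSL}}

\title{The Pairing-Hamiltonian property in graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pairing of a graph $G$ is a partition of its vertices into pairs, adjacent
or not. The graph is Pairing-Hamiltonian, or PH, if each pairing forms a
Hamiltonian cycle together with some perfect matching of $G$. In 2015,
Alahmadi, Aldred, Alkenani, Hijazi, Sol\'e and Thomassen asked whether there
are PH graphs of girth at least five. No example was known.

We construct PH graphs of bounded degree whose girth is logarithmic in their
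order, which is best possible up to a constant factor. In fact, one perfect
matching can serve several pairings at once. For every $k$, every
sufficiently large $d$ and every even $n\geq d^2$, there is a $d$-regular graph
of order $n$ and girth greater than $\log_d n$ in which any $k$ pairwise
disjoint pairings have a common Hamiltonian completion. We also obtain
Cayley graphs of logarithmic girth with this property, regular graphs of
large girth with perfect $1$-factorizations, and PH graphs of any prescribed
minimum girth in which all but boundedly many vertices have degree at most $32$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The first results on Hamiltonian cycles through a prescribed perfect matching,
due to Las Vergnas \cite{LasVergnas} and H\"aggkvist \cite{Haggkvist}, concern
dense graphs. Among sparse graphs, the central example is the hypercube $Q_d$.
Ruskey and Savage \cite{RS} asked whether each of its matchings lies in a
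Hamiltonian cycle, and Kreweras \cite{Kreweras} conjectured that this holds for
perfect matchings. Fink \cite{Fink} proved Kreweras' conjecture by allowing the
prescribed edges to be arbitrary pairs of vertices.

We use the terminology of Alahmadi et al.\ \cite{Alahmadi}. A \emph{pairing} of
a graph $G$, or of its vertex set, is a perfect matching of the complete graph
$K_G$ on $V(G)$. A \emph{Hamiltonian completion} of a pairing $M$ is a perfect
matching $N$ of $G$ such that $M\cup N$ is a Hamiltonian cycle of $K_G$. A graph
of even order at least four is \emph{Pairing-Hamiltonian}, or \emph{PH}, if
each of its pairings has a Hamiltonian completion.

\begin{theorem}[Fink \cite{Fink}, 2007]
For $d\geq2$, the hypercube $Q_d$ is PH.
\end{theorem}

The PH graphs found since then all contain cycles of length three or four.
The only cubic ones are $K_4$, $K_{3,3}$ and $Q_3$ \cite{Alahmadi}. The class is
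closed under taking prisms \cite{AMRZ} and, as Romaniello \cite{Romaniello}
recently proved, under Cartesian products, but both operations create
$4$-cycles. Alahmadi et al.\ \cite[Open Problem~4]{Alahmadi} asked whether there
are infinitely many PH graphs of girth at least five. In
\cite[Section~4]{Romaniello}, the existence of even one such graph is left open.

We answer both questions, and do so for a stronger property. Call a graph of
even order at least four \emph{$k$-PH} if every family of at most $k$ pairwise
disjoint pairings has a common Hamiltonian completion. Thus $1$-PH means PH.
Our main result, Theorem~\ref{thm:main}, states that for every $k$, every
$d\geq d_0(k)$ and every even $n\geq d^2$, there is a $d$-regular $k$-PH graph of
order $n$ and girth greater than $\log_d n$. This is essentially the girth that
Erd\H{o}s and Sachs \cite{ES} obtained for regular graphs with no further
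requirement, and it is within a factor of about two of the Moore bound. In the
same graphs, every matching of $K_G$, perfect or not, extends to a Hamiltonian
cycle by edges of $G$. Hypercubes do not have this last property
\cite{FinkMutze}. Theorem~\ref{thm:cayley} gives examples that are Cayley
graphs. The constant $d_0(k)$ is very large, but Theorem~\ref{thm:32} shows
that, for $k=1$ and fixed girth, only boundedly many vertices need have degree
greater than $32$.

Two neighbouring lines of work should be mentioned. Dragani\'c, Montgomery,
Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} proved that sufficiently
strong expanders are Hamiltonian, even when the degree is bounded. There are
extensions that prescribe a sparse set of edges \cite{CCIW} or, in random
graphs, a linear forest missing a positive proportion of the vertices \cite{DK}.
A pairing prescribes an edge at every vertex, so these results do not apply.
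Common completions arise in connection with Kotzig's perfect $1$-factorization
conjecture, which has recently been studied in random graphs \cite{GLS} and
proved asymptotically \cite{CS}. In our setting the graph has bounded degree,
and the $k$ pairings may be chosen after the graph is known.

The proof follows the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi
\cite{RRS}. Our graphs are expanders divided into a long sequence of small
expanding blocks. Sweeping along this sequence, we match all vertices outside
the last block without closing a cycle with any of the pairings. What remains
is absorbed by a structure prepared in advance, in which long even cycles act
as switches. Each switch can merge two cycles for one pairing and has no effect
for the others. For a single cycle, such switches are the comparators of Hyde,
Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP}. Chains of them are the
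Hamilton routers of Bowtell, Montgomery, M\"uyesser and Pokrovskiy, as presented
in \cite[Section~4]{Muyesser}. We embed the structure by the method of Friedman
and Pippenger \cite{FP}, with Johannsen's roll-back step; see \cite{DKN}.

Throughout, the union of two matchings is regarded as a multigraph, so that a
shared edge is a cycle of length two. We write $M(v)$ for the partner of $v$ in
a pairing $M$. If $N$ is a matching and $M\cup N$ is acyclic, then $M/N$ denotes
the pairing of the vertices not covered by $N$ in which the two ends of each
path of $M\cup N$ are partners. This is the path compression of \cite{Fink}:
for a matching $N'$ on these vertices, the cycles of $M\cup N\cup N'$ correspond
to those of $(M/N)\cup N'$. A \emph{neighbour of a set} $X$ is a vertex adjacent
to some vertex of $X$; it may belong to $X$. Adding edges to a $k$-PH graph
leaves it $k$-PH.

Section~\ref{sec:lemmas} collects the lemmas and the two theorems on expanders
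that we need. Section~\ref{sec:main} proves a sufficient condition for a graph
to be $k$-PH and then constructs the examples. Section~\ref{sec:concluding}
discusses sharpness and some open questions.

\section{Preparatory lemmas}\label{sec:lemmas}

We begin with the sweep. The pairings in this lemma need not be disjoint.

\begin{lemma}\label{lem:sweep}
Let $V(G)$ be the disjoint union of $B_1,\ldots,B_T$, let $R\subseteq V(G)$, and
let $b\geq0$. Suppose that, for every $j<T$ and every $X\subseteq B_j$,
\begin{itemize}
\item[(a)] if $|X|>b$, then some vertex of $X$ has at least $k+1$ neighbours in $X$;
\item[(b)] if $|X|\leq b$, then $X$ has at least $(k+1)|X|$ neighbours in
$R\cap B_{j+1}$.
\end{itemize}
Then, for any pairings $M_1,\ldots,M_k$ of $G$, there is a matching $N$ of $G$
that covers every vertex outside $B_T$ and no vertex of $B_T\setminus R$, and
such that every $M_i\cup N$ is acyclic.
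\end{lemma}

\begin{proof}
We build $N$ one edge at a time, and call a vertex \emph{free} while it is not
covered. An edge $xy$ between free vertices closes a cycle in $M_i\cup N$ only
if $xy\in M_i/N$. Hence, given $k+1$ free neighbours of a free vertex $x$, we
can join $x$ to one of them without closing a cycle for any $i$.

We proceed in rounds $j=1,\ldots,T-1$. At the start of round $j$, the blocks
before $B_j$ are covered and the blocks after $B_j$ are entirely free. First add
edges inside $B_j$ for as long as some free vertex of $B_j$ has $k+1$ free
neighbours in $B_j$. By (a), the set $X$ of vertices of $B_j$ that remain free
has size at most $b$. By (b) and Hall's theorem, we can give each $x\in X$ a set
of $k+1$ neighbours in $R\cap B_{j+1}$, these sets being pairwise disjoint. Now
join each $x\in X$ in turn to a vertex of its own set. This completes the round.
\end{proof}

The next lemma turns an even cycle into a switch. Its four-terminal case is
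essentially the comparator of \cite[Section~4.2]{Muyesser}.

\begin{lemma}\label{lem:switch}
Let $C$ be an even cycle of length at least four, with perfect matchings $F$ and
$F'$, and let $t\in\{2,4\}$. One can choose $t$ vertices of $C$, called
terminals, and a pairing $P$ of the other vertices, so that each of $P\cup F$
and $P\cup F'$ consists of $t/2$ paths with ends at the terminals. For $t=4$, the
two path systems pair the terminals differently.
\end{lemma}

\begin{proof}
Let $t=4$. For a $4$-cycle, take $P=\varnothing$. To lengthen a cycle by two,
replace a subpath $u,v,w$ by $u,x,v,y,w$ and add the pair $xy$ to $P$. In one
path system the edge $uv$ is replaced by the path $u,x,y,v$, and in the other
the edge $vw$ is replaced by $v,x,y,w$. The claim follows by induction.

For $t=2$, name the four terminals so that the two systems pair them as
$\{ab,cd\}$ and $\{ad,bc\}$, and add $ac$ to $P$. Each system becomes a single
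path from $b$ to $d$.
\end{proof}

We now combine switches into an absorber for $k$ pairings. The minimality
argument is the one used in \cite[Section~2]{Romaniello} to glue PH graphs.

\begin{lemma}\label{lem:absorber}
Let $h\geq1$. Suppose that a set $W$ of $2h$ vertices and even cycles $C_{i,j}$,
for $1\leq i\leq k$ and $1\leq j\leq h$, are pairwise vertex-disjoint in $G$, and
let $Z$ be the set of all their vertices. There are pairings $P_1,\ldots,P_k$ of
$Z$ with the following property.

Let $S\subseteq V(G)\setminus Z$, and suppose that $G[W\cup S]$ has a perfect
matching in which every edge meets $W$. Then, for any pairings
$Q_1,\ldots,Q_k$ of $S$, there is a perfect matching $N$ of $G[Z\cup S]$ such
that $P_i\cup Q_i\cup N$ is a single cycle for every $i$.
\end{lemma}

\begin{proof}
To define $P_i$, call the cycles $C_{i,1},\ldots,C_{i,h}$ \emph{active} and all
the others \emph{neutral}. Pair the non-terminal vertices of each cycle as in
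Lemma~\ref{lem:switch}, with four terminals on an active cycle and two on a
neutral one. On every cycle designate one terminal as its entry and another as
its exit. Order the $kh$ cycles cyclically, and pair the exit of each with the
entry of the next. Finally, pair the $2h$ remaining terminals with the vertices
of $W$.

We take $N$ to consist of the given matching of $G[W\cup S]$ and one of the two
perfect matchings of each cycle. Fix $i$. A neutral cycle contributes to
$P_i\cup Q_i\cup N$ a single path between its two terminals, whichever matching
is used. Thus the number of components of $P_i\cup Q_i\cup N$ depends only on
the choices made on $C_{i,1},\ldots,C_{i,h}$. Make these choices so as to
minimize it. Different values of $i$ involve different cycles, so this can be
done for all $i$ simultaneously.

If the two paths contributed by an active cycle lay in different components,
changing its matching would merge these components. Hence each of the $kh$
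cycles lies within one component, and the pairs joining exits to entries show
that it is the same component for all of them. Every vertex of $W$ is paired
with a terminal, and every vertex of $S$ is matched to $W$. So there is only one
component.
\end{proof}

The next two lemmas are a form of the Friedman--Pippenger method
\cite{FP,DKN}; we include the proofs. In both, $q\geq2$ is an integer and
$A\subseteq V(G)$ is a set such that
\begin{align}
&\text{every $X\subseteq V(G)$ with $|X|\leq4q$ has at least $16|X|$ neighbours
in $A$;}\label{eq:expand}\\
&\text{any two disjoint sets of $q$ vertices of $G$ are joined by an edge.}
\label{eq:joined}
\end{align}
An \emph{assignment} in $A$ consists of a set $A'\subseteq A$ of \emph{taken}
vertices and, for each $w\in A'$, a neighbour of $w$ called its \emph{owner}.
Let $o(x)$ be the number of vertices owned by $x$, and let $\Gamma(X)$ be the set
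of neighbours of $X$ in $A$. The assignment is \emph{good} if $o(x)\leq8$ for
all $x$ and
\[
 f(X):=|\Gamma(X)\setminus A'|-\sum_{x\in X}\bigl(8-o(x)\bigr)\geq0
 \qquad\text{whenever }|X|\leq4q.
\]
By \eqref{eq:expand}, the empty assignment is good.

\begin{lemma}\label{lem:take}
A good assignment remains good when a taken vertex is released. If moreover
$|A'|\leq16q$ and $o(x)<8$, then $x$ can take a further vertex so that the
assignment remains good.
\end{lemma}

\begin{proof}
Releasing a vertex owned by $x$ leaves $f(X)$ unchanged if $x\in X$, and does
not decrease it otherwise.

For the second statement, call $X$ \emph{tight} if $|X|\leq4q$ and $f(X)=0$.
Since $f(X)\geq8|X|-16q$, a tight set has at most $2q$ vertices. As $f$ is
submodular, the union of two tight sets is therefore tight. Let $X_0$ be the
union of all tight sets not containing $x$. From $f(X_0\cup\{x\})\geq0=f(X_0)$
and $o(x)<8$ we obtain a vertex
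$w\in\Gamma(\{x\})\setminus(A'\cup\Gamma(X_0))$. Let $x$ take $w$. If $x\in X$,
then $f(X)$ is unchanged. If $x\notin X$, then $f(X)$ drops by at most one, and
it does not drop when $X$ is tight.
\end{proof}

\begin{lemma}\label{lem:connect}
Put $\tau=\lceil\log_2q\rceil$, and let $\varphi\colon A\to V(G)$ be injective.
Consider a good assignment with $|A'|\leq8q$ and distinct vertices
$x,x'\notin\varphi(A\setminus A')$. Suppose that $x$, $x'$ and the vertices of
$\varphi(A\setminus A')$ own at most six vertices each. Then there are distinct
$w_1,\ldots,w_\tau,w'_1,\ldots,w'_\tau\in A\setminus A'$ such that
\begin{equation}\label{eq:edges}
 xw_1,\quad x'w'_1,\quad \varphi(w_j)w_{j+1},\quad \varphi(w'_j)w'_{j+1}\quad
 (1\leq j<\tau),\quad \varphi(w_\tau)\varphi(w'_\tau)
\end{equation}
are edges of $G$. The assignment remains good when $x$, $x'$, $\varphi(w_j)$ and
$\varphi(w'_j)$ take $w_1$, $w'_1$, $w_{j+1}$ and $w'_{j+1}$, respectively.
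\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:take} to grow a binary tree of depth $\tau$ from $x$: first
$x$ takes two vertices, and whenever $w$ is taken at depth less than $\tau$, the
vertex $\varphi(w)$ takes two more. Do the same from $x'$. Each owner gains two
vertices, and fewer than $4\cdot2^\tau<8q$ vertices are taken in all, so
Lemma~\ref{lem:take} applies at every step. The images under $\varphi$ of the two
sets of leaves are disjoint and have size $2^\tau\geq q$. By \eqref{eq:joined},
they are joined by an edge. Keep the two branches leading to this edge and
release the other new vertices.
\end{proof}

To make our graphs regular we use the edge switching of Erd\H{o}s and Sachs
\cite{ES}.

\begin{lemma}\label{lem:regular}
Let $d\geq10$ and $g\geq3$, and let $n\geq d^{g-1}$ be even. Every graph of order
$n$, maximum degree at most $d/2$ and girth at least $g$ is a spanning subgraph
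of a $d$-regular graph of girth at least $g$.
\end{lemma}

\begin{proof}
Add as many edges as possible while keeping the maximum degree at most $d$ and
the girth at least $g$. If the result is not $d$-regular, then by parity there
are either two vertices $u,v$ of degree less than $d$, or a vertex $u=v$ of
degree at most $d-2$. Let $B$ be the set of vertices within distance $g-2$ of
$\{u,v\}$. Then $|B|<3d^{g-2}<n/3$. Every vertex outside $B$ has degree $d$,
since otherwise it could be joined to $u$, and so it meets at least $d/2$ added
edges. As $(n-|B|)d/2>d|B|$, some added edge $xy$ has both ends outside $B$.

Replace $xy$ by $ux$ and $vy$. A cycle using a new edge contains either a path of
old edges from $\{x,y\}$ to $\{u,v\}$, or a path of old edges from $x$ to $y$
avoiding $xy$. Each such path has length at least $g-1$. The girth is therefore
still at least $g$, contradicting maximality.
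\end{proof}

Finally, we state the two results on expanders that we use. The nontrivial
eigenvalues of a regular graph are those of its adjacency operator on the
functions of sum zero.

\begin{theorem}[Lubotzky, Phillips and Sarnak \cite{LPS}]\label{thm:LPS}
Let $\ell\equiv1\pmod4$ be a prime, and let $p\equiv1\pmod{4\ell}$ be a
sufficiently large prime. The group $\PSL_2(p)$, of order $p(p^2-1)/2$, has a
generating set $\Sigma$ consisting of $(\ell+1)/2$ elements and their inverses,
such that the nontrivial eigenvalues of the Cayley graph have absolute value at
most $2\sqrt\ell$, and no nonempty reduced word over $\Sigma$ of length less than
$2\log_\ell p$ equals the identity.
\end{theorem}

\begin{theorem}[Friedman \cite{Friedman}; see also \cite{Alon}]\label{thm:friedman}
For every even $d\geq4$ and all sufficiently large $T$, there is a $d$-regular
graph of order $T$ whose nontrivial eigenvalues have absolute value at most
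$2\sqrt{d-1}+1$.
\end{theorem}

\section{Common completions and large girth}\label{sec:main}

We first give a sufficient condition for a graph to be $k$-PH. The constants in
the following definition leave room for deleting and duplicating vertices.

\begin{definition}\label{def:expanding}
Let $B,B'\subseteq V(G)$, not necessarily disjoint. The pair $(B,B')$ is
\emph{$(\varepsilon,m)$-expanding of degree $\rho$} if there is a set
$D\subseteq B\times B'$ of arcs, each along an edge of $G$, such that every vertex
of $B$ has at least $\rho/2$ out-neighbours in $D$, and
\begin{equation}\label{eq:mixing}
 \frac{\rho|X||X'|}{4m}-\varepsilon\rho\sqrt{|X||X'|}\;\leq\; e(X,X')\;\leq\;
 \frac{4\rho|X||X'|}{m}+\varepsilon\rho\sqrt{|X||X'|}
\end{equation}
for all $X\subseteq B$ and $X'\subseteq B'$, where $e(X,X')=|D\cap(X\times X')|$.
\end{definition}

\begin{theorem}\label{thm:criterion}
For every $k\geq1$ there are $\varepsilon>0$, $r_0$ and $n_0$ with the following
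property. Let $r\geq r_0$, and let $G$ be a graph of even order $n\geq n_0$ and
maximum degree at most $r^3$. Let $B_1,\ldots,B_T$ partition $V=V(G)$, with
$1\leq|B_T|\leq n/(\log n)^4$. Suppose that, for some $m>0$ and some
$m'\in[n/2,2n]$,
\begin{itemize}
\item[(i)] for each $j<T$, the pairs $(B_j,B_j)$ and $(B_j,B_{j+1})$ are
$(\varepsilon,m)$-expanding of degree at least $r$;
\item[(ii)] the pair $(V,V)$ is $(\varepsilon,m')$-expanding of degree at least $r$.
\end{itemize}
Then $G$ is $k$-PH.
\end{theorem}

\begin{proof}
Put
\[
 \theta=(k+2)^{-(k+1)^3},\qquad \gamma=\frac{\theta}{4(k+1)^6},\qquad
 \varepsilon=\frac{\gamma}{3200k},
\]
and let $r_0>k/\varepsilon$ and $n_0$ be sufficiently large in terms of $k$. By
Dirac's theorem, a smaller family of disjoint pairings can be enlarged to one of
size $k$. So let $M_1,\ldots,M_k$ be pairwise disjoint pairings of $G$, and let
$\Lambda$ be the $k$-regular graph on $V$ formed by their union.

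\medskip\noindent\emph{Step 1: setting vertices aside.}
Give each vertex, independently and uniformly at random, one of the $k+2$ labels
$0,1,\ldots,k$ and ``blank''. Let $A_i$ be the set of vertices $v$ with label $i$
such that all other vertices within distance three of $v$ in $\Lambda$ are blank.
Define $R$ in the same way for the blank label. The \emph{cell} of a vertex
$v\in A_0$ is $\{v,M_1(v),\ldots,M_k(v)\}$, and the cell of a vertex $v\in A_i$,
for $i\geq1$, is $\{v,M_i(v)\}$. The vertices of $A_0\cup\cdots\cup A_k$ are
pairwise at distance at least four in $\Lambda$. Hence
\begin{equation}\label{eq:cells}
 \text{the cells are disjoint, no edge of $\Lambda$ joins two of them, and none
 meets $R$.}
\end{equation}

We claim that the labels can be chosen so that every vertex has at least
$\gamma\rho$ out-neighbours in each $A_i$ for the pair $(V,V)$, and every vertex
of $B_j$, for $j<T$, has at least $\gamma\rho$ out-neighbours in $R$ for the pair
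$(B_j,B_{j+1})$. Here $\rho$ is the degree of the pair in question.

Indeed, a given vertex belongs to a given one of $A_0,\ldots,A_k,R$ with
probability at least $\theta$. Among $\rho/2$ out-neighbours we can find
$\rho/(2(k+1)^6)$ that are pairwise at distance at least seven in $\Lambda$, and
for these the events are independent. By Chernoff's inequality, each requirement
fails with probability at most $e^{-\gamma\rho/4}\leq e^{-\gamma r/4}$. Each
requirement depends on at most $(k+1)^3r^3$ labels, and each label affects at
most $(k+2)(k+1)^3r^3$ requirements. For large $r_0$, the Lov\'asz Local Lemma
\cite{AS} proves the claim. Fix such a labelling.

Consider an expanding pair $(B,B')$ from (i) or (ii), and write $\mu$ for $m$ or
$m'$ accordingly. If $X\subseteq B$ and $X'\subseteq B'$ satisfy
$|X|=|X'|\geq8\varepsilon\mu$, then \eqref{eq:mixing} gives
\begin{equation}\label{eq:large}
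 e(X,X')\geq\varepsilon\rho|X|>k|X|.
\end{equation}
If instead $1\leq|X|\leq40\varepsilon\mu$ and $|X'|<16k|X|$, then it gives
\begin{equation}\label{eq:small}
 e(X,X')\leq(2560k+4\sqrt k\,)\,\varepsilon\rho|X|<\gamma\rho|X|.
\end{equation}
Put $q=\lceil8\varepsilon m'\rceil$, so that $4\varepsilon n\leq q$ and
$4q\leq40\varepsilon m'$. By \eqref{eq:large}, condition \eqref{eq:joined} holds.
Applying \eqref{eq:small} with $X'$ the set of out-neighbours of $X$ in $A_i$, we
see that \eqref{eq:expand} holds for each of $A_0,\ldots,A_k$. In the same way,
\eqref{eq:large} and \eqref{eq:small} give conditions (a) and (b) of
Lemma~\ref{lem:sweep}, with $b=8\varepsilon m$.

\medskip\noindent\emph{Step 2: a path and the switches.}
Write $B_T=\{u_1,\ldots,u_t\}$, and put $\tau=\lceil\log_2q\rceil$ and
$h=t+\tau(2t-1)$. We shall take a set $Z\subseteq A_0$ of size $2h+kh(2\tau+2)$.
Since $t\leq n/(\log n)^4$ and $\tau=O(\log n)$, for large $n_0$ we have
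\begin{equation}\label{eq:size}
 \tau|Z|\leq18kt\tau^3\leq8q.
\end{equation}
This ensures the size conditions of Lemmas~\ref{lem:take} and~\ref{lem:connect}
in this step and the next.

Start from the empty assignment in $A_0$ and use Lemma~\ref{lem:take}. Let each
$u_j$ take two vertices $v_j,v'_j$. Let each of $kh$ distinct vertices of $G$ take
one vertex $y$, and let each such $y$ take a vertex $y'$. No vertex now owns more
than four.

Next apply Lemma~\ref{lem:connect} repeatedly, with $\varphi$ the identity, to
join consecutive terms of the sequence $v_1,v'_1,v_2,v'_2,\ldots,v_t,v'_t$ and to
join each $y$ to its $y'$. Each application gives a path of length $2\tau+1$ with
new internal vertices. A vertex is an end of at most two of these paths and gains
one owned vertex from each, while untaken vertices gain none. Thus the ownership
condition of the lemma always holds.

We obtain a path with a vertex set $W$ of size $2h$, and $kh$ cycles of length
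$2\tau+2$, all vertex-disjoint. Let $Z\subseteq A_0$ be the set of their vertices,
and let $P_1,\ldots,P_k$ be the pairings of $Z$ given by
Lemma~\ref{lem:absorber}.

Every set $S\subseteq B_T\setminus Z$ of even size satisfies the hypothesis of
that lemma. To see this, list $S$ as $u_{j_1},u_{j_2},\ldots$ with increasing
indices, and match these vertices to $v_{j_1},v'_{j_2},v_{j_3},v'_{j_4},\ldots$,
respectively. Along the path, each $v_j$ has odd position and each $v'_j$ has even
position. The unused vertices of $W$ therefore form subpaths of even order, which
have perfect matchings.

\medskip\noindent\emph{Step 3: realizing the pairings $P_i$.}
Fix $i\in\{1,\ldots,k\}$ and start from the empty assignment in $A_i$. For each
pair $zz'\in P_i$ in turn, apply Lemma~\ref{lem:connect} with
\[
 \varphi(w)=M_i(w),\qquad x=M_i(z),\qquad x'=M_i(z').
\]
This is allowed: by \eqref{eq:cells}, the vertices $x,x'$ are not in
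$\varphi(A_i)$, and neither they nor the images of untaken vertices own anything
in this assignment. The edges \eqref{eq:edges}, which we call \emph{edges of type
$i$}, form with $M_i$ an alternating path
\[
 z,\ x,\ w_1,\ M_i(w_1),\ \ldots,\ w_\tau,\ M_i(w_\tau),\ M_i(w'_\tau),\ w'_\tau,\
 \ldots,\ M_i(w'_1),\ w'_1,\ x',\ z'.
\]

Let $N_0$ be the set of all edges of all types. The vertices $M_i(z)$, for
$1\leq i\leq k$ and $z\in Z$, are distinct and lie outside $Z$, because the
pairings are disjoint and so are the cells. Hence $N_0$ is a matching of $G$. It
covers only vertices of cells, and no vertex of $Z$.

We check that $M_i\cup N_0$ is acyclic. An edge of type $i$ lies on one of the
paths above, which is a component of $M_i\cup N_0$. An edge of type $j\neq i$ has
an end $w$ in the cell of a vertex of $A_j$. The vertex $M_i(w)$ lies outside this
cell, since $M_i\cap M_j=\varnothing$, and it lies in no other cell, by
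\eqref{eq:cells}. So $M_i(w)$ is not covered by $N_0$, and the edge lies on no
cycle.

Let $U$ consist of $Z$ and the vertices covered by $N_0$. We have shown that
$M_i/N_0=P_i\cup M'_i$, where $M'_i$ is a pairing of $G-U$.

\medskip\noindent\emph{Step 4: the completion.}
Since $U\cap R=\varnothing$, the hypotheses of Lemma~\ref{lem:sweep} hold for
$G-U$ and the blocks $B_j\setminus U$. Applying it to $M'_1,\ldots,M'_k$, we obtain
a matching $N_1$ of $G-U$ whose uncovered vertices form a set
$S\subseteq B_T\setminus U$. Each $Q_i=M'_i/N_1$ is a pairing of $S$, so $|S|$ is
even. By Step~2 and Lemma~\ref{lem:absorber}, there is a perfect matching $N_2$ of
$G[Z\cup S]$ such that every $P_i\cup Q_i\cup N_2$ is a single cycle. As
$M_i/(N_0\cup N_1)=P_i\cup Q_i$, the perfect matching $N_0\cup N_1\cup N_2$ is a
Hamiltonian completion of every $M_i$.
\end{proof}

We now construct graphs of large girth to which the criterion applies. Fix $k$,
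take $\varepsilon$ and $r_0$ from Theorem~\ref{thm:criterion}, and put
$\eta=\varepsilon/4$. Call a list $\sigma_1,\ldots,\sigma_\kappa$ of permutations
of a finite set $I$ \emph{admissible} if
\begin{itemize}
\item[(A1)] the operator
$f\mapsto\frac1{2\kappa}\sum_i(f\circ\sigma_i+f\circ\sigma_i^{-1})$ has norm at
most $\eta$ on the functions of sum zero;
\item[(A2)] $I$ can be ordered as $z_1,\ldots,z_T$ so that each $z_{j+1}$ is the
image of $z_j$ under some $\sigma_i$ or $\sigma_i^{-1}$.
\end{itemize}
For a suitable $\kappa=\kappa(k)$, admissible lists exist on every sufficiently
large set. Indeed, take a graph of large constant degree $2\kappa-2$ from
Theorem~\ref{thm:friedman}. Split it into $\kappa-1$ permutations by Petersen's
$2$-factor theorem, and add one cyclic permutation of $I$. The norm in (A1) is
then at most $(2\sqrt{2\kappa}+3)/(2\kappa)$.

Given $\kappa$, fix a prime $\ell\equiv1\pmod4$ such that $r=\ell-1$ satisfies
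\[
 r\geq\max\{r_0,2\kappa+1\}\qquad\text{and}\qquad 2\sqrt\ell+2\leq\eta r.
\]
Let $H=\PSL_2(p)$ and $\Sigma$ be as in Theorem~\ref{thm:LPS}. Choose
$a\in\Sigma$, and put $\Sigma'=\Sigma\setminus\{a,a^{-1}\}$, so that
$|\Sigma'|=r$. For an admissible list $\sigma$ on $I$, let $G(p,\sigma)$ be the
graph on $H\times I$ in which $(y,z)$ is joined to
\[
 (ys,\,z)\qquad\text{and}\qquad\bigl(y\,a^{2i-1}s\,a^{-2i},\,\sigma_i(z)\bigr)
 \qquad(s\in\Sigma',\ 1\leq i\leq\kappa).
\]
The sets $H\times\{z\}$ are its \emph{fibres}. To \emph{duplicate} a vertex is to
replace it by two nonadjacent copies with the same neighbours.

\begin{lemma}\label{lem:construction}
Let $p$ be sufficiently large in terms of $k$, $\kappa$ and $\ell$, and let
$|I|\geq|H|$. Then $G(p,\sigma)$ is a simple $(2\kappa+1)r$-regular graph of girth
at least $(\log_\ell p)/(2\kappa)$.

Moreover, let $G'$ be obtained from it by deleting at most one vertex from each
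fibre and then duplicating some of the remaining vertices, each at most once. If
$G'$ has even order, then it is $k$-PH.
\end{lemma}

\begin{proof}
Traversing an edge multiplies the first coordinate by a word $a^\mu sa^{-\nu}$ of
length at most $4\kappa$, where $s\in\Sigma'$ and $(\mu,\nu)$ is $(0,0)$,
$(2i-1,2i)$ or $(2i,2i-1)$. In particular, $\mu$ determines $\nu$. In the product
of consecutive words $a^\mu sa^{-\nu}$ and $a^{\mu'}s'a^{-\nu'}$, the letters $s$
and $s'$ cancel only if $\mu'=\nu$ and $s'=s^{-1}$. In that case $\nu'=\mu$, and
the second step reverses the first. Hence a cycle of length $g\geq1$ yields,
after collecting powers of $a$, a nonempty reduced word of length at most
$4\kappa g$ that equals the identity. Theorem~\ref{thm:LPS} gives the girth bound,
which also excludes loops and parallel edges.

Let $B_j=H\times\{z_j\}$, with the ordering of (A2). The operator that averages a
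function on $H$ over right multiplication by $\Sigma'$ has norm at most
$(2\sqrt\ell+2)/r\leq\eta$ on the functions of sum zero. The same holds for each
set $a^\mu\Sigma'a^{-\nu}$, since translations are isometries. For the pairs
$(B_j,B_j)$ and $(B_j,B_{j+1})$, use the arcs given by one such set. The expander
mixing lemma \cite{AS} then yields
\begin{equation}\label{eq:exact}
 \Bigl|e(X,X')-\frac{\rho|X||X'|}{m}\Bigr|\leq\eta\rho\sqrt{|X||X'|}
\end{equation}
with $\rho=r$ and $m=|H|$.

For the whole vertex set, use all edges of the second kind, in both directions.
The corresponding averaging operator preserves the space of functions that are
constant on fibres, and acts there as the operator in (A1). It also preserves the
orthogonal complement, which consists of the functions with sum zero on each
fibre. There it is an average of $2\kappa$ operators of norm at most $\eta$. Thus
\eqref{eq:exact} holds with $\rho=2\kappa r$ and $m=|H||I|$.

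Now let $\pi$ be the natural map from $G'$ to $G(p,\sigma)$, and use in $G'$ the
arcs that project to those just described. Writing $e'$ for the new arc count, we
have
\[
 e(\pi X,\pi X')\leq e'(X,X')\leq4e(\pi X,\pi X')
 \qquad\text{and}\qquad |X|/2\leq|\pi X|\leq|X|.
\]
Hence \eqref{eq:exact} implies \eqref{eq:mixing}. The out-neighbours of a vertex
come in groups of $r$, each lying in one fibre, and each group loses at most one
vertex. So at least $\rho/2$ out-neighbours remain. The maximum degree of $G'$ is
at most $2(2\kappa+1)r\leq r^3$. Its order $n$ lies between $|H||I|/2$ and
$2|H||I|$, and each block has at most $2|H|\leq2\sqrt{2n}$ vertices. For large
$p$, Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq1$ there is $d_0$ such that, for every $d\geq d_0$ and every even
$n\geq d^2$, there is a $d$-regular $k$-PH graph $G$ of order $n$ and girth greater
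than $\log_d n$. Moreover, $G$ can be chosen so that every matching $M$ of $K_G$
lies in a Hamiltonian cycle of $K_G$ whose edges outside $M$ belong to $G$.
\end{theorem}

\begin{proof}
Fix $\kappa$ and $\ell$ as above. By taking $d_0$ large, we may assume that $n$ is
large. The prime number theorem for arithmetic progressions gives a prime
$p\equiv1\pmod{4\ell}$ with $n^{1/7}\leq p\leq2n^{1/7}$. Put
$T=\lceil n/|H|\rceil$. As $|H|\leq4n^{3/7}$, we have $T\geq|H|$. Take an admissible
list $\sigma$ on a set of size $T$, and delete $T|H|-n<T$ vertices of
$G(p,\sigma)$ from distinct fibres. By Lemma~\ref{lem:construction}, the resulting
graph $G_0$ of order $n$ is $k$-PH. It has maximum degree at most $(2\kappa+1)r$
and girth at least $c\log n$, where $c=c(k)>0$.

Let $M$ be any matching on $V(G_0)$. Duplicate each vertex not covered by $M$, and
extend $M$ to a pairing by pairing the two copies. The new graph is PH by
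Lemma~\ref{lem:construction}, so this pairing has a Hamiltonian completion.
Identifying the copies again gives a Hamiltonian cycle through $M$ whose other
edges belong to $G_0$.

Finally, put $g=\lfloor\log_d n\rfloor+1\geq3$. For large $d_0$ we have
$g\leq c\log n$ and $(2\kappa+1)r\leq d/2$. Lemma~\ref{lem:regular} extends $G_0$ to
a $d$-regular graph of girth at least $g$, which inherits both properties.
\end{proof}

Recall that a $1$-factorization is \emph{perfect} if the union of any two of its
factors is a Hamiltonian cycle.

\begin{corollary}\label{cor:p1f}
For every $k\geq3$ there is $c>0$ such that, for all sufficiently large even $n$,
some $k$-regular graph of order $n$ and girth at least $c\log n$ has a perfect
$1$-factorization.
\end{corollary}

\begin{proof}
Take a $(k-1)$-PH graph $G$ from Theorem~\ref{thm:main}, with $d$ fixed. Let $F_1$
be a perfect matching of $G$. For $j=1,\ldots,k-1$, let $F_{j+1}$ be a common
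Hamiltonian completion of $F_1,\ldots,F_j$; it is disjoint from each of them. The
graph $F_1\cup\cdots\cup F_k$ is as required.
\end{proof}

Like hypercubes, our examples can be made vertex-transitive.

\begin{theorem}\label{thm:cayley}
For every $k\geq1$ there are $d$ and $c>0$ such that, for infinitely many primes
$p$, the group $\PSL_2(p)\times\PSL_2(p)$ has a $d$-regular $k$-PH Cayley graph of
girth at least $c\log n$, where $n$ is the order of the group.
\end{theorem}

\begin{proof}
Fix a prime $\ell_0\equiv1\pmod4$ with $2\sqrt{\ell_0}\leq\eta(\ell_0+1)$. Put
$\kappa=\sum_{j=1}^3(\ell_0+1)^j$, and choose $\ell$ for this $\kappa$ as above. Let
$p\equiv1\pmod{4\ell\ell_0}$ be a large prime, and let $\Sigma_0$ be the generating
set of $H$ that Theorem~\ref{thm:LPS} gives for $\ell_0$. Take $I=H$, and let
$\sigma_1,\ldots,\sigma_\kappa$ be the right multiplications by all words of length
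one, two or three over $\Sigma_0$.

If $L$ is the adjacency operator of the Cayley graph of $\Sigma_0$, then the
operator in (A1) is $(L+L^2+L^3)/\kappa$, so (A1) holds. The cube of a connected
graph has a Hamiltonian path \cite{Sekanina}, so (A2) holds as well. By its
definition, $G(p,\sigma)$ is a Cayley graph of $H\times H$. Its order is even and
less than $p^6$, and Lemma~\ref{lem:construction} completes the proof.
\end{proof}

The large degrees above are needed to build the absorber. The sweep alone works
at much smaller degree, and this gives our last result.

\begin{theorem}\label{thm:32}
For every $g\geq3$ there are a constant $C$ and infinitely many PH graphs of girth
at least $g$ in which at most $C$ vertices have degree greater than $32$. Their
maximum degree is bounded by an absolute constant.
\end{theorem}

\begin{proof}
Let $m$ be a large multiple of six, and let
$\alpha_1,\ldots,\alpha_8,\beta_1,\ldots,\beta_8$ be independent uniformly random
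permutations of $[m]=\{1,\ldots,m\}$. We show that, with positive probability,
\begin{itemize}
\item[(1)] no nonempty reduced word of length less than $g$ in these permutations
and their inverses has a fixed point;
\item[(2)] for every $X\subseteq[m]$ with $|X|=m/3$, more than $|X|/2$ pairs $(v,i)$
satisfy $v\in X$ and $\alpha_i(v)\in X$;
\item[(3)] every $X\subseteq[m]$ with $|X|\leq m/3$ satisfies
$|\bigcup_i\beta_i(X)|\geq2|X|$.
\end{itemize}
In the multigraph generated by the permutations, the numbers of cycles of lengths
$1,\ldots,g-1$ converge to independent Poisson variables
\cite[Section~3]{DJPP}. So the probability of (1) is bounded away from zero, and
it suffices to show that (2) and (3) fail with probability $o(1)$. We use the
bound $\binom{3x}{x}\geq(27/4)^x/(3x+1)$.

For (2), put $x=m/3$. The probability that $\alpha_i$ maps exactly $t_i$ points of
a given $X$ into $X$ is at most $\binom{x}{t_i}4^x/\binom{3x}{x}$. Summing over $X$
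and over $t_1+\cdots+t_8\leq x/2$, the probability of failure is at most
\[
 \frac{4^{8x}}{\binom{3x}{x}^{7}}\sum_{t\leq x/2}\binom{8x}{t}
 \leq(3x+1)^7\Bigl(\frac{4^8\sqrt{16e}}{(27/4)^7}\Bigr)^{x}
 \leq(3x+1)^7\,0.7^{\,x}=o(1).
\]
For $1\leq x\leq m/3$, the probability that (3) fails for a set of size $x$ is at
most
\[
 \binom mx\binom m{2x}\Biggl(\frac{\binom{2x}{x}}{\binom mx}\Biggr)^{8}
 =\frac{\binom{2x}{x}^7\binom{m-x}{x}}{\binom mx^6}.
\]
Increasing $m$ by one multiplies this expression by $(1-u)^7/(1-2u)\leq1$, where
$u=x/(m+1)\leq1/3$. It is therefore at most its value at $m=3x$, which is at most
$(3x+1)^6\bigl(4^8/(27/4)^6\bigr)^x\leq(3x+1)^6\,0.7^{\,x}$. This bound is summable,
and for fixed $x$ the expression tends to zero as $m\to\infty$. Hence its sum over
$x$ is $o(1)$. Fix $m$ and permutations satisfying (1)--(3).

Let $G_0=G(p,\sigma)$ be as in Lemma~\ref{lem:construction} with $k=1$, and with $p$
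so large that its girth is at least $g$. Take $I$ large enough that $G_0$ has a set
$R_0$ of $2m$ vertices lying in distinct fibres and pairwise at distance at least
$g$. Put $C=|V(G_0)|$, which is even.

For any $T\geq2$, form $G$ by adding to $G_0$ the blocks $B_j=[m]\times\{j\}$, for
$1\leq j<T$. Join $(v,j)$ to each $(\alpha_i(v),j)$ and, if $j<T-1$, to each
$(\beta_i(v),j+1)$. Join each vertex of $B_{T-1}$ to two vertices of $R_0$, using
every vertex of $R_0$ once. All new vertices have degree at most $32$, and the
degrees in $G_0$ increase by at most one. By (1), a cycle within the new blocks has
length at least $g$. A cycle meeting both the new blocks and $G_0$ contains a path
of $G_0$ between two vertices of $R_0$. Hence $G$ has girth at least $g$.

Put $B_T=V(G_0)$ and $R=R_0\cup B_1\cup\cdots\cup B_{T-1}$. By (2) and (3),
Lemma~\ref{lem:sweep} applies with $k=1$ and $b=m/3$. Given a pairing $M$ of $G$, it
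yields a matching $N$ such that $M/N$ is a pairing of $G_0-R_1$, for some
$R_1\subseteq R_0$. The graph $G_0-R_1$ is PH by Lemma~\ref{lem:construction}. Adding
to $N$ a Hamiltonian completion of $M/N$ gives one of $M$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Logarithmic girth is best possible even without regularity. In a PH graph of order
$n\geq6$, every vertex has degree at least two, since it may be paired with a
neighbour. Moreover, no two vertices of degree two are adjacent. If $u$ and $v$
were such vertices, with further neighbours $u'$ and $v'$, then any completion of
a pairing containing $uv$ would contain $uu'$ and $vv'$. This forces $u'\neq v'$,
and pairing $u'$ with $v'$ then closes a $4$-cycle. It follows that the graph has
at least $6n/5$ edges, so its girth is $O(\log n)$ by \cite{AHL}. Together with
Theorem~\ref{thm:main}, this shows that the largest girth of a PH graph of even
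order $n$ is $\Theta(\log n)$.

We have not determined the least possible degree, and have made no attempt to
optimize $d_0$. The classification of cubic PH graphs \cite{Alahmadi} shows that
the answer to the following question is at least four.

\begin{question}
What is the least $d$ for which there are $d$-regular PH graphs of arbitrarily
large girth?
\end{question}

One obstruction at small degree is a set of more than half the vertices that
induces a subgraph of maximum degree at most one. A pairing containing the edges
of this subgraph is disjoint from no perfect matching of the graph.

Our graphs are not bipartite, and for $k\geq2$ this is unavoidable. If two pairings
both join the two sides of a bipartite graph and have a common Hamiltonian
completion, then they differ by an even permutation. When each side has at least
four vertices, there are disjoint pairings that differ by an odd one. This argument
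says nothing about $k=1$, where the hypercubes are bipartite examples of girth
four.

\begin{question}
Are there bipartite PH graphs of bounded degree and arbitrarily large girth?
\end{question}

\end{document}
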